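\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{question}{Question}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathfrak A}
\newcommand{\D}{\mathfrak D}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\n}{\mathbf n}
\newcommand{\ot}{\mathbin{\overline\otimes}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Partial factorization and subdiagonality of operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46L52, 47L75; Secondary 46L10, 47A68}
\keywords{partial factorization, subdiagonal algebra, conditional expectation, continuous core}

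\begin{abstract}
Let $\M$ be a von Neumann algebra with separable predual and $\A$ a unital $\sigma$-weakly closed subalgebra with diagonal $\D=\A\cap\A^*$. We prove a converse to the factorization theorems of Arveson and of Ji and Saito in which no multiplicative expectation is given in advance. If $\M$ is finite, then $\A$ is a maximal subdiagonal algebra if and only if $\A\ot\mathcal B(\ell^2)$ has the left partial factorization property. For arbitrary $\M$ we obtain a characterization with two further conditions. As consequences, an algebra with the factorization property is maximal subdiagonal if $\M$ is abelian, or if $\D$ is semifinite and properly infinite. On the other hand, every type III factor with separable predual is the diagonal of an algebra which has the factorization property and is not subdiagonal.
\end{abstract}
\maketitle

\section{Introduction}
Let $\M$ be a von Neumann algebra, $\A$ a unital $\sigma$-weakly closed subalgebra of $\M$, and $\D=\A\cap\A^*$ its diagonal. Following Arveson \cite{arv}, $\A$ is called subdiagonal if $\A+\A^*$ is $\sigma$-weakly dense in $\M$ and some faithful normal conditional expectation $\Phi:\M\to\D$ is multiplicative on $\A$. It is maximal subdiagonal if no larger algebra is subdiagonal with respect to $\Phi$. Factorization is the basic theorem of this noncommutative $H^\infty$ theory. Arveson proved it for maximal subdiagonal algebras whose expectation preserves a faithful finite trace. It fails for uncountable nests \cite{lar}, which led Pitts \cite{pit} to introduce partial factorization. Ji and Saito \cite{js} then proved that every maximal subdiagonal algebra in a $\sigma$-finite von Neumann algebra has the left partial factorization property.

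Two kinds of converse are known. The first assumes that a multiplicative expectation is already given. This is the setting of the characterizations of Blecher and Labuschagne \cite{bl1}; see also \cite{lx}. The second concerns $\M=\mathcal B(\HH)$. Bhat and Kumar \cite{bk} showed that reflexive algebras with the factorization property are nest algebras. Jia and Ji \cite{jj} recently removed reflexivity: a weakly closed subalgebra of $\mathcal B(\HH)$ with the left partial factorization property is the algebra of an atomic nest. These are exactly the subdiagonal algebras of $\mathcal B(\HH)$ \cite{jos}. In a general von Neumann algebra there may be no invariant projections from which to build an expectation, as $H^\infty\subseteq L^\infty(\mathbb T)$ shows. This suggests the following question.

\begin{question}\label{q}
Does factorization alone produce a multiplicative normal expectation? That is, are the subdiagonal algebras of a von Neumann algebra characterized by their factorization properties?
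\end{question}

Write $\widetilde\A=\A\ot\mathcal B(\ell^2)$ for the algebra of matrices in $\widetilde\M=\M\ot\mathcal B(\ell^2)$ with entries in $\A$. If $\D$ is properly infinite, then $(\widetilde\M,\widetilde\A)\cong(\M,\A)$. Our main result, Theorem \ref{main}, says that $\A$ is maximal subdiagonal if and only if $\D$ is the range of a faithful normal expectation and $\widetilde\A$ has the left and the approximate right partial factorization properties. The condition on $\D$ is automatic when $\D$ is semifinite. When $\M$ is finite, left partial factorization in $\widetilde\A$ is enough (Corollary \ref{cfin}). The factorization property of $\A$ itself is enough when $\D$ is semifinite and properly infinite, or when $\M$ is abelian (Corollaries \ref{cinf} and \ref{cab}). For type III diagonals the answer to Question \ref{q} is negative (Theorem \ref{ex}). Two points which we leave open are recorded at the end.

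The proof begins with a Baire category argument, which shows that partial factorizations can be chosen continuously. From this we derive a weighted inequality of Helson--Szeg\H o type \cite{hs}. Here we use a change of density in the spirit of Nikishin and Maurey \cite{mau}, and a separation argument like that of Yan \cite{yan}. A Nehari type extension, as in the work of Cotlar and Sadosky \cite{cs}, then turns the inequality into a wandering subspace. We now fix notation.

All von Neumann algebras have separable predual. We let $\M$ act standardly on $\HH$, with modular conjugation $J$. We write $|x|^2=x^*x$, and $[S]$ for the closed span of $S\subseteq\HH$. We denote by $\n$ the central projection of $\M^{**}$ which supports the normal functionals, and by $\A^{\perp\perp}$ the weak* closure of $\A$ in $\M^{**}$. An element $y\in\M$ is called \emph{$\delta$-diagonal} if $\dist(y,\A)\le\delta$ and $\dist(y,\A^*)\le\delta$. Its real and imaginary parts are then $\delta$-diagonal too.

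\begin{definition}[\cite{pit}]
The algebra $\A$ has the left (resp.\ right) partial factorization property if for each invertible $S\in\M$ some isometry (resp.\ co-isometry) $U\in\M$ satisfies $U^*S,\,S^{-1}U\in\A$. It has the factorization property if $U$ can always be chosen unitary.
\end{definition}

\begin{definition}
The algebra $\A$ has the approximate right partial factorization property if for each positive invertible $P\in\M$ there are nets $b_i,c_i\in\A$ with $c_ib_i=I$ such that $b_i^*b_i\to P$ and $c_ic_i^*\to P^{-1}$ $\sigma$-weakly.
\end{definition}

Right partial factorization implies the last property: take $b=U^*P^{1/2}$ and $c=P^{-1/2}U$. So does logmodularity.

\section{Algebras with the left partial factorization property}
In this section $\A$ has the left partial factorization property, and no expectation is assumed. For positive invertible $P\in\M$ put
\[
K(P)=\{c\in\A: Pc\in\A^*\}.
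\]
Taking $S=P^{1/2}$ and $c=S^{-1}U$, we see that $K(P)$ contains an element with $c^*Pc=I$. Note that $c^*P\in\A$ for $c\in K(P)$, and that $c^*Pc\le I$ implies $cc^*\le P^{-1}$. If $\mathfrak B\supseteq\A$ is an algebra with diagonal $\D$ and $T,T^{-1}\in\mathfrak B$, then
\begin{equation}\label{TK}
T\,K(T^*T)\subseteq\mathfrak B\cap\mathfrak B^*=\D.
\end{equation}
We begin with four lemmas.

\begin{lemma}\label{baire}
Give $\mathcal X=\{P\in\M:I\le P\le 2I\}$ either the norm or the strong operator topology. Let $\xi\in\HH$ and $\varepsilon>0$. There are $P_0\in\mathcal X$, a neighborhood $\mathcal U$ of $P_0$ in $\mathcal X$, and $c_0\in K(P_0)$ with $c_0^*P_0c_0=I$, such that every $P\in\mathcal U$ admits $c\in K(P)$ with
\[
c^*Pc\le I,\qquad \|(c-c_0)\xi\|\le\varepsilon .
\]
In the norm case, $\mathcal U$ may be taken to be a ball of $\M_{sa}$ centered at $P_0$.
\end{lemma}
\begin{proof}
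Let $(\eta_n)$ be dense in $\HH$. Let $\mathcal X_n$ consist of those $P\in\mathcal X$ for which some $c\in K(P)$ satisfies $c^*Pc=I$ and $\|c\xi-\eta_n\|\le\varepsilon/2$. These sets cover $\mathcal X$, which is completely metrizable in both topologies. Hence some $\mathcal X_n$ is dense in a nonempty open set $\mathcal U$. In the norm case we may shrink $\mathcal U$ to be open in $\M_{sa}$. Choose $P_0\in\mathcal X_n\cap\mathcal U$, with corresponding $c_0$.

Let $P\in\mathcal U$ and take $P_k\in\mathcal X_n$ converging to $P$, with corresponding contractions $c_k$. Along a subsequence $c_k\to c\in\A$ $\sigma$-weakly. Since $P_k\to P$ strongly, we have $P_kc_k\to Pc$ and $P_k^{1/2}c_k\to P^{1/2}c$ $\sigma$-weakly. Thus $c\in K(P)$, $c^*Pc\le I$ and $\|c\xi-\eta_n\|\le\varepsilon/2$.
\end{proof}

\begin{lemma}\label{cont}
For $\xi\in\HH$ and $\varepsilon>0$ there is $0<\delta<\frac12$ such that every $P=P^*$ with $\|P-I\|\le\delta$ admits $c\in K(P)$ with $c^*Pc\le I$ and $\|(c-I)\xi\|\le\varepsilon$.
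\end{lemma}
\begin{proof}
Apply the norm case of Lemma \ref{baire} with $\varepsilon/2$, and put $b_0=c_0^*P_0\in\A$. Then $b_0c_0=I$ and $b_0^*b_0\le P_0\le2I$. If $y=P-I$ is small, then $P_1=P_0+b_0^*yb_0\in\mathcal U$. Let $c_1\in K(P_1)$ be given by the lemma and put $c=b_0c_1$. Since $c_0^*P_1=Pb_0$, we get $Pc=c_0^*P_1c_1\in\A^*$. Moreover $c^*Pc\le c_1^*P_1c_1\le I$ and $(c-I)\xi=b_0(c_1-c_0)\xi$.
\end{proof}

The next lemma is an F.\ and M.\ Riesz theorem. For finite subdiagonal algebras, see \cite{bl2,ued}.

\begin{lemma}\label{riesz}
We have $\n\in\A^{\perp\perp}$.
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the set of contractions $w\in\A^{\perp\perp}$ with $w\n=\n$. We claim that each singular state $\mu$ of $\M$ satisfies $\mu(w)\ne1$ for some $w\in\mathcal S$.

Apply the strong case of Lemma \ref{baire} to a separating unit vector $\xi$ and to $\varepsilon>0$. Put $b_0=c_0^*P_0$, $r=(P_0^{-1}-\frac12)^{1/2}$ and $t=(P_0-I)^{1/2}$. The functional $x\mapsto\mu(b_0rxrb_0^*)+\mu(c_0^*txtc_0)$ is singular. By \cite[III.3.8]{tak} there are projections $p_k\downarrow0$ such that it vanishes on every $I-p_k$. For large $k$, both
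\[
P'=(P_0^{-1}-rp_kr)^{-1}\quad\text{and}\quad P''=P_0-tp_kt
\]
lie in $\mathcal U$. Let $c',c''$ be the corresponding elements, and put $w'=b_0c'$ and $w''=c''^*P''c_0$. Then $w',w''\in\A$ and
\[
w'w'^*\le I-b_0rp_krb_0^*,\qquad w''^*w''\le I-c_0^*tp_ktc_0 .
\]
Hence $w',w''$ are contractions, and
\[
|\mu(w')|^2+|\mu(w'')|^2\le2-\mu\bigl(c_0^*(2P_0-\tfrac12P_0^2-I)c_0\bigr)\le\tfrac32,
\]
because $2x-\frac12x^2-1\ge\frac12x$ on $[1,2]$. For large $k$, both $\langle w'\xi,\xi\rangle=\langle c'\xi,P_0c_0\xi\rangle$ and $\langle w''\xi,\xi\rangle=\langle P''c_0\xi,c''\xi\rangle$ are within $3\varepsilon$ of $1$. Letting $\varepsilon\to0$ and taking a weak* cluster point, we obtain a contraction $w\in\A^{\perp\perp}$ with $|\mu(w)|^2\le\frac34$ whose normal part fixes $\xi$. So $w\in\mathcal S$, which proves the claim.

The set $\mathcal S$ is a weak* compact convex semigroup. By the mean ergodic theorem it contains the projection $q_w$ onto the fixed vectors of each $w\in\mathcal S$. Since $q_{(v+w)/2}=q_v\wedge q_w$, it contains $q=\bigwedge_wq_w$. If $q\ne\n$, then a normal state of $\M^{**}$ supported by $q-\n$ is a singular state of $\M$ which equals $1$ on $\mathcal S$. Hence $q=\n$.
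\end{proof}

By Goldstine's theorem and convexity, whenever $\n\in\A^{\perp\perp}$ there is a net of contractions $w_i\in\A$ such that
\begin{equation}\label{net}
w_i\to\n\ \ \sigma\text{-strongly* in }\M^{**},\qquad\|w_i-w_i^*\|\to0 .
\end{equation}
For the second assertion, note that $w_i-w_i^*\to0$ weakly in $\M$ and pass to convex combinations.

\begin{lemma}\label{conc}
For a unit vector $\xi\in\HH$ and $0<\varepsilon<1$ there is $\delta>0$ with the following properties.
\begin{enumerate}
\item If $y=y^*$ is $\delta$-diagonal and $|t|\le1$, then $\|(e^{ity}-d)\xi\|\le\varepsilon$ for some contraction $d\in\D$.
\item If $y$ is a $\delta$-diagonal contraction, then $\dist(y\xi,\D\xi)\le3\sqrt\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $f\in\A$ with $\|y-f\|\le\delta$ and put $T=e^{itf}$. Then $\|T-e^{ity}\|\le e^\delta-1$. If $\delta$ is small, Lemma \ref{cont} gives $c\in K(T^*T)$ with $\|Tc\|\le1$ and $\|(c-I)\xi\|\le\varepsilon/4$. By (\ref{TK}), we may take $d=Tc$.

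(2) For a selfadjoint contraction $y$ we have $\|e^{ity}-I-ity\|\le t^2/2$. With $t=\sqrt\varepsilon$, part (1) gives $\dist(y\xi,\D\xi)\le\frac32\sqrt\varepsilon$. Now use real and imaginary parts.
\end{proof}

\begin{theorem}\label{t1}
Suppose that $\A$ has the left partial factorization property.
\begin{enumerate}
\item $\A+\A^*$ is $\sigma$-weakly dense in $\M$.
\item No closed subalgebra $\mathfrak B\supsetneq\A$ of $\M$ has diagonal $\D$.
\item If $\D$ is semifinite, then it is the range of a faithful normal conditional expectation on $\M$.
\end{enumerate}
\end{theorem}
\begin{proof}
Applying Lemma \ref{cont} to a separating vector, we see that if $P_t\to I$ in norm, then there are bounded $c_t\in K(P_t)$ with $c_t\to I$ strongly.

(1) Let $y=y^*$ and $P_t=I+ty$. Then $yc_t=t^{-1}(P_tc_t-c_t)\in\A^*+\A$, and $yc_t\to y$.

(2) Let $\mathfrak B\supseteq\A$ have diagonal $\D$, let $x\in\mathfrak B$, and put $P_t=|I+tx|^2$. By (\ref{TK}), $(I+tx)c_t\in\D$. So $xc_t\in\A$, and hence $x\in\A$.

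(3) Let $p\in\D$ be a finite projection with central support $I$, and $\tau$ a faithful normal tracial state on $p\D p$. Choose a normal state $\psi=\langle\,\cdot\,\xi,\xi\rangle$ on $\M$ with support $p$ which extends $\tau$. To do so, take a faithful normal positive functional on $p\M p$ whose restriction is at most $\tau$, and add a normal positive extension of the difference.

Let $\varepsilon,\delta$ be as in Lemma \ref{conc}, and let $y\in p\M p$ be a selfadjoint $\delta$-diagonal contraction. The element $d$ in that lemma may be replaced by $pdp$. Then $\tau(p-dd^*)=1-\|d\xi\|^2\le2\varepsilon$. So every contraction $x\in p\D p$ satisfies
\[
|\psi(e^{-ity}xe^{ity})-\tau(x)|\le2\varepsilon+|\tau(d^*xd)-\tau(x)|\le4\varepsilon .
\]
Taylor's formula at $t=\sqrt\varepsilon$ gives $|\psi(xy-yx)|\le6\sqrt\varepsilon$. Without selfadjointness of $y$ the bound is $12\sqrt\varepsilon$. Take $x=v^*$ and $y=pw_iv$, where $v$ is a unitary of $p\D p$ and $w_i$ is as in (\ref{net}). We obtain
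\[
\sup_v|\psi(v^*w_iv)-\psi(w_i)|\longrightarrow0 .
\]
Thus every $\psi'$ in the weak* closed convex hull of $\{\psi(v^*\cdot v)\}$ satisfies $\psi'(\n)=1$, that is, $\psi'$ is normal. This hull is therefore weakly compact, and it contains a fixed point $\psi'$ by the Ryll-Nardzewski theorem. The support of $\psi'$ lies in $(p\D p)'\cap p\M p$, where $\psi'=\psi$, so it equals $p$. Since $p\D p$ lies in the centralizer of $\psi'$, there is a faithful normal expectation $E_p:p\M p\to p\D p$. Finally, $\D\subseteq\M$ is isomorphic to a corner of $p\D p\ot\mathcal B(\ell^2)\subseteq p\M p\ot\mathcal B(\ell^2)$, and we restrict $E_p\otimes\mathrm{id}$ to this corner.
\end{proof}

\section{A weighted inequality}
In this section we construct a weight for which $\A$ and $\A^*$ are at a positive angle modulo $\D$. We assume that $\D$ is properly infinite and that $E:\M\to\D$ is a faithful normal expectation, not necessarily multiplicative on $\A$. Let $\varphi=\varphi\circ E$ be a faithful normal state, with vector $\xi$ in the natural cone. In place of factorization we assume only the following.
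\begin{itemize}
\item[(R)] $\n\in\A^{\perp\perp}$.
\item[(C)] For each $\varepsilon>0$ there is $\delta>0$ such that $\varphi(|y-Ey|^2)\le\varepsilon$ for all $\delta$-diagonal contractions $y$.
\end{itemize}
By Lemmas \ref{riesz} and \ref{conc}, left partial factorization implies both.

Let $\Z$ be the center of $\D$ and $\C=\D'\cap\M$, so that $E(\C)=\Z$. A \emph{central} projection will mean a projection in $\Z$. For a central projection $z$ put $\|x\|_z=\|zE(x^*x)\|^{1/2}$. Then $\|zE(y^*x)\|\le\|x\|_z\|y\|_z$.

Fix isometries $s_1,s_2,\ldots\in\D$ with orthogonal ranges. Suppose that $(y_j)$ is bounded in $\M$ and that $v_j\in\D$ satisfy $\sum v_j^*v_j\le I$. Then $\sum s_jy_jv_j$ converges strongly and
\[
\Bigl|\sum s_jy_jv_j\Bigr|^2=\sum v_j^*|y_j|^2v_j .
\]
The sum lies in $\A$ (resp.\ $\A^*$) if all $y_j$ do. Let $\operatorname{co}_\D(x)$ be the convex set of all countable sums $\sum v_j^*xv_j$ with $v_j\in\D$ and $\sum v_j^*v_j=I$.

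We use Marrakchi's theorem \cite{mar}: if $\D\subseteq\M$ is the range of a faithful normal expectation, then for each $x\in\M$ the $\sigma$-weakly closed convex hull of $\{uxu^*:u\in\D\text{ unitary}\}$ meets $\D'\cap\M$.

\begin{lemma}\label{avg}
Let $\Psi:\M\to\D$ be a normal positive $\D$-bimodule map, $x=x^*\in\M$, and $z$ a central projection. Suppose that $z\Psi(x)\not\le\gamma z$, where $\gamma\in\mathbb R$. Then there are $\gamma'>\gamma$, a nonzero central projection $z'\le z$, and $k\in\C$ in the $\sigma$-weak closure of $\operatorname{co}_\D(x)$, such that $z'\Psi(k)\ge\gamma'z'$.
\end{lemma}
\begin{proof}
Choose $\gamma'>\gamma$ and a nonzero projection $q\le z$ in $\D$ with $q\Psi(x)q\ge\gamma'q$. Let $z'$ be its central support. Take partial isometries $v_j\in\D$ with $v_jv_j^*\le q$ and $\sum v_j^*v_j=z'$. Then $x'=\sum v_j^*xv_j+(I-z')x(I-z')$ satisfies $z'\Psi(x')\ge\gamma'z'$. Apply Marrakchi's theorem to $x'$.
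\end{proof}

\begin{lemma}\label{unif}
For $\varepsilon>0$ and a nonzero central projection $z_0$, there are $\delta>0$ and a nonzero central projection $z\le z_0$ such that $\|y-Ey\|_z\le\varepsilon$ for all $\delta$-diagonal contractions $y$.
\end{lemma}
\begin{proof}
Suppose that no $z$ works for a given $\delta$. Argue as in the preceding proof and exhaust $z_0$ by central supports. We find $\delta$-diagonal contractions $y_j$ and partial isometries $v_j\in\D$ such that
\[
\sum v_j^*v_j=z_0,\qquad v_j^*E(|y_j-Ey_j|^2)v_j\ge\varepsilon^2v_j^*v_j .
\]
Then $y=\sum s_jy_jv_j$ is a $\delta$-diagonal contraction with $E(|y-Ey|^2)\ge\varepsilon^2z_0$. For small $\delta$ this contradicts (C).
\end{proof}

Fix a nonzero central projection $z_0$ and put $\varepsilon=1/200$. Choose a nonzero central projection $z\le z_0$ and $0<\delta\le\frac12$ such that
\begin{equation}\label{U}
\|y-Ey\|_z\le\varepsilon\quad\text{for all $4\delta$-diagonal contractions }y .
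\end{equation}
Call $(f,g)\in\A\times\A$ \emph{admissible} if $T=f^*f$ is invertible and $|f-g^*|^2\le\delta^2T$. For such a pair and $\lambda>0$ put
\[
X_\lambda=T(\lambda+T)^{-1},\qquad Y_\lambda=\sqrt\lambda\,f(\lambda+T)^{-1},\qquad W_\lambda=ff^*(\lambda+ff^*)^{-1},
\]
and put $\alpha(\lambda)=\|zE(X_\lambda)\|$ and $\beta(\lambda)=\|zE(W_\lambda)\|$. The next lemma compares these right and left sizes of $f$.

\begin{lemma}\label{size}
Let $(f,g)$ be admissible.
\begin{enumerate}
\item $X_\lambda$, $Y_\lambda$, $Y_\lambda^*$ and $W_\lambda$ are $4\delta$-diagonal contractions.
\item If $\beta(\lambda)\le\frac1{20}$, then $\alpha(\lambda)\le\frac1{10}$.
\item There is $\lambda>0$ with $\beta(\lambda)=\frac1{20}$, and then $\alpha(\lambda)\ge\frac1{25}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $R=(\lambda+T)^{-1/2}$. Then $\|R(g-f^*)\|\le\delta$. So $\lambda+gf=R^{-1}(I+r)R^{-1}$, where $r=R(g-f^*)fR$ has norm at most $\delta$. Hence $\re(\lambda+gf)\ge\lambda/2$, and $(\lambda+gf)^{-1}\in\A$. The column $Q=\binom{\sqrt\lambda R}{fR}$ is an isometry, and
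\[
\begin{pmatrix}\sqrt\lambda\\ f\end{pmatrix}(\lambda+gf)^{-1}\begin{pmatrix}\sqrt\lambda&g\end{pmatrix}
=Q(I+r)^{-1}\Bigl(Q^*+\begin{pmatrix}0&R(g-f^*)\end{pmatrix}\Bigr).
\]
This matrix has entries in $\A$. It is within $4\delta$ of the projection
\[
QQ^*=\begin{pmatrix}I-X_\lambda&Y_\lambda^*\\ Y_\lambda&W_\lambda\end{pmatrix},
\]
which proves (1).

Omit $\lambda$ from the notation. We have $Y^*Y=X-X^2$ and $YY^*=W-W^2$. Since $E(|y|^2)=|Ey|^2+E(|y-Ey|^2)$, inequality (\ref{U}) gives
\[
\alpha-\alpha^2-\varepsilon^2\le\|zE(Y^*Y)\|\le\|zEY\|^2+\varepsilon^2\le\|zE(YY^*)\|+\varepsilon^2\le\beta+\varepsilon^2 .
\]
The same argument applies to $Y^*$. Thus
\begin{equation}\label{ab}
\alpha-\alpha^2-2\varepsilon^2\le\beta,\qquad\beta-\beta^2-2\varepsilon^2\le\alpha .
\end{equation}
Both functions are continuous and decrease to $0$ as $\lambda\to\infty$. If (2) failed, a larger $\lambda$ would have $\alpha=\frac1{10}$ and $\beta\le\frac1{20}$, contrary to (\ref{ab}). As $\lambda\to0$ we have $\alpha\to1$, so $\beta>\frac1{20}$ for small $\lambda$. Now (3) follows from continuity and (\ref{ab}).
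\end{proof}

\begin{lemma}\label{weight}
There is $m\in\C$ with $0\le m\le z$ and $E(m)\ge z/2$ such that
\[
\|fm\|_z\le40\,\|E(fm)\|\quad\text{for every admissible pair }(f,g).
\]
\end{lemma}
\begin{proof}
Let $\mathcal T$ be the set of all $f^*f$, where $(f,g)$ is admissible and $\beta(1)\le\frac1{20}$. It contains the small positive scalars. Let $(f_j,g_j)$ be a sequence taken from finitely many such pairs, and let $v_j\in\D$ satisfy $\sum v_j^*v_j=I$. Then $f=\sum s_jf_jv_j$ and $g=\sum v_j^*g_js_j^*$ form an admissible pair. Since $f=(\sum s_jf_js_j^*)(\sum s_jv_j)$ and the second factor is an isometry, we have $ff^*\le\sum s_jf_jf_j^*s_j^*$. The function $x/(1+x)$ is operator monotone, so $\beta(1)\le\frac1{20}$ for this pair too. Therefore
\begin{equation}\label{Dconv}
\sum v_j^*|f_j|^2v_j\in\mathcal T .
\end{equation}

Let $\mathcal T_c$ be the convex set of those $k\in\C$ which are $\sigma$-weak limits of bounded nets in $\mathcal T$. It is closed under $(k,k')\mapsto z'k+(I-z')k'$ for central projections $z'$, by (\ref{Dconv}). Since $\mathcal T$ is convex, the nets may be taken strongly convergent. So Lemma \ref{size}(2) gives $zE(k(I+k)^{-1})\le\frac1{10}z$ for $k\in\mathcal T_c$.

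Let $z'\le z$ be a nonzero central projection. For $m\in\C$ with $0\le m\le I$ and $k\in\mathcal T_c$ put
\[
G(m,k)=z'E\bigl((I-m)^2+mkm\bigr)\in\Z_+ .
\]
The function $\varphi(G(m,k))$ is convex and $\sigma$-weakly lower semicontinuous in $m$, and affine in $k$. At $m=(I+k)^{-1}$ it equals $\varphi(z'k(I+k)^{-1})\le\varphi(z')/10$. By the minimax theorem, a single $m$ satisfies $\varphi(G(m,k))\le\varphi(z')/10$ for all $k$.

The family $\{G(m,k)\}_k$ is upward directed, and so are its spectral projections for $(\frac14,\infty)$. The supremum of these projections has $\varphi$-value at most $\frac25\varphi(z')$. Hence there is a nonzero central projection $z''\le z'$ with $z''G(m,k)\le\frac14$ for all $k$. By (\ref{Dconv}) and Lemma \ref{avg}, applied to $x\mapsto E(mxm)$, we get $z''E(mTm)\le\frac14$ for all $T\in\mathcal T$. Exhausting $z$ by such projections $z''$ and adding the elements $mz''$, we obtain $m\in\C$ with
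\[
0\le m\le z,\qquad\|z-m\|_z\le\tfrac12,\qquad E(mTm)\le\tfrac14\quad(T\in\mathcal T).
\]
In particular $E(m)\ge z/2$.

Now let $(f,g)$ be admissible and choose $\lambda$ as in Lemma \ref{size}(3). Then $f^*f/\lambda\in\mathcal T$, so $\|fm\|_z\le\sqrt\lambda/2$. Write $X=X_\lambda$ and $Y=Y_\lambda$. Since $Y^*f=\sqrt\lambda X$,
\[
\sqrt\lambda\,\bigl(E(X)E(m)+E((X-EX)m)\bigr)=E\bigl((Y-EY)^*fm\bigr)+(EY)^*E(fm).
\]
Recall that $E(m)\in\Z$. Taking norms and using (\ref{U}), we get
\[
\sqrt\lambda\,\bigl(\tfrac1{50}-\varepsilon\bigr)\le\tfrac12\varepsilon\sqrt\lambda+\|E(fm)\| .
\]
Thus $\sqrt\lambda\le80\|E(fm)\|$.
\end{proof}

The space $[\D\xi]$ is the standard space of $\D$. It is invariant under $J\D J$, which acts on it as the commutant of $\D$. A \emph{bimodule isometry} will be an isometry $V:z_1[\D\xi]\to\HH$, with $z_1$ a central projection, which intertwines the actions of $\D$ and of $J\D J$. For such a $V$, the map $x\mapsto V^*xV$ is a normal positive $\D$-bimodule map from $\M$ onto $\D z_1$.

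\begin{theorem}\label{t2}
Under the assumptions of this section, let $z_0$ be a nonzero central projection. There are $\delta\in(0,\frac12]$, a nonzero central projection $z_1\le z_0$, and a bimodule isometry $V$ on $z_1[\D\xi]$ such that $\nu=Vz_1\xi$ satisfies
\begin{equation}\label{HS}
\dist(f\nu,\D\nu)\le\delta^{-1}\|(f-g^*)\nu\|,\qquad f,g\in\A .
\end{equation}
\end{theorem}
\begin{proof}
Take $z,\delta,m$ as above, and let $E(m)^{-1}$ be the inverse in $\Z z$. Put
\[
\Gamma=\bigl\{|f|^2-\delta^{-2}|f-g^*|^2:\ f,g\in\A,\ E(fm)=0\bigr\}.
\]
Using $s_1,s_2$, we see that $\Gamma$ is a convex cone. Also $d^*\Gamma d\subseteq\Gamma$ for $d\in\D$, and $I-z\in\Gamma$.

\emph{Step 1: some nonzero positive functional is nonpositive on $\Gamma$.}
Put $\omega(x)=\varphi(mxm)$. Suppose that $k\in\Gamma$ comes from $(f,g)$ and that $k\ge-I$. Then $(s_1f+s_2,\,gs_1^*+s_2^*)$ is admissible, and $E((s_1f+s_2)m)=s_2E(m)$ is a contraction. Lemma \ref{weight} gives $\omega(k)\le\|fm\|_z^2\le1600$. It follows that
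\[
\rho(x)=\inf\{1600t-\omega(k):\ t\ge0,\ k\in\Gamma,\ x\le tI+k\}
\]
is a finite sublinear functional on $\M_{sa}$. A linear functional $\mu\le\rho$ is positive, and $\psi=\omega+\mu$ is nonpositive on $\Gamma$.

\emph{Step 2: the normal part of $\psi$ is nonpositive on $\Gamma$.}
Let $k\in\Gamma$ come from $(f,g)$, and take $w_i$ as in (\ref{net}). The functional $x\mapsto\chi(E(fxm))$ is normal or singular when $\chi\in\D^*$ is. Since $E(fm)=0$, its value at $\n$ is zero in both cases. Hence $d_i=E(fw_im)E(m)^{-1}\to0$ weakly in $\D$. After passing to convex combinations, $\|d_i\|\to0$. The pairs $(fw_i-d_i,\,w_ig-d_i^*)$ define elements of $\Gamma$ which converge weak* to $k\n$ in $\M^{**}$. So $\psi(k\n)\le0$.

\emph{Step 3: passage to a bimodule isometry.}
Let $\overline\Gamma$ be the $\sigma$-weak closure of $\Gamma-\M_+$. The normal part of $\psi$ dominates $\omega\ne0$, so $I\notin\overline\Gamma$. By separation in $\C_{sa}$, a nonzero normal positive functional on $\C$ is nonpositive on $\overline\Gamma\cap\C$. It is given by a vector $\nu=\lim x_n\xi$ with $x_n\in\C$.

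For $d\in\D$ we have $\|dx_n\xi\|^2=\varphi(d^*d\,E(x_n^*x_n))$, and $E(x_n^*x_n)$ converges in $L^1(\Z,\varphi)$ to some $h\ne0$. Multiply $\nu$ and the $x_n$ by $h^{-1/2}1_{[1/N,N]}(h)\in\Z$ for a large $N$. This preserves nonpositivity on $\overline\Gamma\cap\C$, and makes $h$ a nonzero central projection $z_1$. Then
\[
V(z_1d\xi)=d\nu=\lim_nx_nd\xi
\]
defines an isometry which intertwines $\D$. If $d'\in\D$ is analytic for the modular group, then $Jd'J$ maps $\D\xi$ into itself and commutes with $x_n$. So $V$ also intertwines $J\D J$.

Put $\Psi(x)=V^*xV$, so that $\langle x\nu,\nu\rangle=\varphi(\Psi(x))$. Suppose that $\Psi(k)\not\le0$ for some $k\in\Gamma$. Since $\operatorname{co}_\D(k)\subseteq\overline\Gamma$, Lemma \ref{avg} gives an element $z'k'\in\overline\Gamma\cap\C$ with $\varphi(\Psi(z'k'))>0$. This is impossible. Hence $\langle k\nu,\nu\rangle\le0$ for all $k\in\Gamma$. Taking $k=I-z$ shows that $z_1\le z$.

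Finally, let $f,g\in\A$ and put $d=E(fm)E(m)^{-1}$. The pair $(f-d,\,g-d^*)$ defines an element of $\Gamma$, and this gives (\ref{HS}).
\end{proof}

\section{Subdiagonality of algebras with the partial factorization property}
We now construct the multiplicative expectation. We use Alberti's formula \cite{alb}: for $\eta,\zeta\in\HH$,
\begin{equation}\label{alb}
\inf_P\,\langle P\eta,\eta\rangle\langle P^{-1}\zeta,\zeta\rangle=\sup\{|\langle x\eta,\zeta\rangle|^2:x\in\M',\ \|x\|\le1\},
\end{equation}
where $P$ runs over the positive invertible elements of $\M$.

\begin{lemma}\label{mult}
Keep the assumptions of Section 3. Suppose also that $\A+\A^*$ is $\sigma$-weakly dense in $\M$ and that $\A$ has the approximate right partial factorization property. Then some normal conditional expectation $\Phi:\M\to\D$ is multiplicative on $\A$.
\end{lemma}
\begin{proof}
Let $z_0$ be a nonzero central projection, and take $\delta,z_1,V,\nu$ from Theorem \ref{t2}. Put
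\[
\HH_0=[\M\nu],\quad F=[\D\nu],\quad L=[\A\nu],\quad N=[\A^*\nu].
\]
Since $F$ is the range of $V$, all four spaces reduce $\D$ and $J\D J$. Put $r=(1-\delta^2)^{1/2}$. By (\ref{HS}), $L\cap N=F$, and the cosine of the angle between $L\ominus F$ and $N\ominus F$ is at most $r$. Thus $L+N$ is closed, and it equals $\HH_0$ by density.

Put $L_1=\HH_0\ominus N$ and $N_1=\HH_0\ominus L$. They are invariant under $\A$ and $\A^*$, respectively. The angle between complementary subspaces is determined by the norm of the associated idempotent. Passing to the adjoint idempotent on $\HH_0\ominus F$, we obtain
\[
|\langle\eta,\zeta\rangle|\le r\|\eta\|\|\zeta\|,\qquad\eta\in L_1,\ \zeta\in N_1 .
\]
If $b,c\in\A$ and $cb=I$, then $|\langle\eta,\zeta\rangle|=|\langle b\eta,c^*\zeta\rangle|\le r\|b\eta\|\|c^*\zeta\|$. Let $\omega_{\eta,\zeta}$ denote the functional $\langle\,\cdot\,\eta,\zeta\rangle$ on $\M'$. Approximate right partial factorization and (\ref{alb}) now give
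\[
|\langle\eta,\zeta\rangle|\le r\|\omega_{\eta,\zeta}\|,\qquad\eta\in L_1,\ \zeta\in N_1 .
\]
These functionals form a linear space, because $\omega_{\eta_1,\zeta_1}+\omega_{\eta_2,\zeta_2}=\omega_{s_1\eta_1+s_2\eta_2,\,s_1\zeta_1+s_2\zeta_2}$. By the Hahn--Banach theorem there is $v\in\M'$ with
\[
\|v\|\le r,\qquad\langle v\eta,\zeta\rangle=\langle\eta,\zeta\rangle\quad(\eta\in L_1,\ \zeta\in N_1).
\]
The set of such $v$ is convex, $\sigma$-weakly compact, and invariant under conjugation by the unitaries of $J\D J$. By Marrakchi's theorem for $J\D J\subseteq\M'$, we may assume that $v$ commutes with $J\D J$. Compressing $v$ to $\HH_0$, we may also assume that $v\HH_0\subseteq\HH_0$.

Then $L_0=(I-v)L_1$ is a closed subspace of $L$, invariant under $\A$ and $J\D J$. The compression of $I-v$ to $L_1$ is invertible, so $\HH_0$ is the algebraic direct sum of $L_0$ and $N$. Hence $L$ is the algebraic direct sum of $L_0$ and $F$. The orthogonal projection from $F$ to $L\ominus L_0$ is therefore invertible, and it intertwines $\D$ and $J\D J$. Let $U$ be its unitary part. Then $UV$ is a bimodule isometry whose range $L\ominus L_0$ is semi-invariant for $\A$. So $x\mapsto(UV)^*x\,UV$ is a normal positive $\D$-bimodule map onto $\D z_1$ which sends $I$ to $z_1$ and is multiplicative on $\A$.

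Choose a maximal orthogonal family of central projections which carry such maps. Its sum is $I$, and the sum of the maps is the required $\Phi$.
\end{proof}

The next argument is of the kind used by Hoffman and Rossi \cite{hr}.

\begin{lemma}\label{faith}
Suppose that $\A$ has the left partial factorization property. Then every normal conditional expectation $\Phi:\M\to\D$ which is multiplicative on $\A$ is faithful.
\end{lemma}
\begin{proof}
Let $q\in\D'\cap\M$ be the support of $\Phi$. Put $P=2I-q$, and take $c\in K(P)$ with $c^*Pc=I$. Then $d=\Phi(c)$ satisfies $d^*d=\Phi(c^*P)\Phi(c)=I$. So $a=d^*c\in\A$ is a contraction with $\Phi(a)=I$, and $a^*Pa\le I$ since $d$ commutes with $P$. From $\Phi(|I-a|^2)=\Phi(|I-a^*|^2)=0$ we get $aq=a^*q=q$. Hence $\|a(I-q)\|\le2^{-1/2}$ and $a^n\to q$ in norm. Thus $q\in\D$, and $I-q=\Phi(I-q)=0$.
\end{proof}

\begin{lemma}\label{fin}
Suppose that $\A$ has the left partial factorization property, and that $\D$ contains projections $p_n\uparrow I$ which are finite in $\M$. Then $\A$ has the approximate right partial factorization property.
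\end{lemma}
\begin{proof}
For positive invertible $P\in\M$, the operators $p_nPp_n+I-p_n$ and their inverses converge boundedly and strongly to $P$ and $P^{-1}$. So it suffices to treat $P=e^h$ with $h=h^*\in p\M p$, where $p=p_n$. Let $\|\cdot\|_2$ come from a faithful normal tracial state on $p\M p$, and let $\xi$ be a vector for this state.

Given $\varepsilon>0$, take $\delta$ from Lemma \ref{cont}. For a selfadjoint contraction $y\in p\M p$, take the corresponding $c\in K(I+\delta y)$ and put $f=\delta^{-1}p\bigl(c^*(I+\delta y)-c\bigr)p\in p\A p$. Then $\re f=\re(ycp)$, so
\begin{equation}\label{UD}
\|f\|\le3/\delta,\qquad\|\re f\|\le2,\qquad\|\re f-y\|_2\le\varepsilon .
\end{equation}

Put $\kappa=\|h\|$ and fix $N$. We define invertible elements $a_0=p,a_1,\ldots,a_N$ of $p\A p$. Given $a_k=u_kQ_k^{1/2}$ in polar form, use (\ref{UD}) to find $f_k\in p\A p$ with
\[
\|f_k\|\le3\kappa/\delta,\qquad\|\re f_k\|\le2\kappa,\qquad\|\re f_k-u_khu_k^*\|_2\le\varepsilon\kappa,
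\]
and put $a_{k+1}=e^{f_k/2N}a_k$. Then $e^{-2\kappa}p\le Q_k\le e^{2\kappa}p$ and
\[
\bigl\|Q_{k+1}-Q_k-N^{-1}Q_k^{1/2}hQ_k^{1/2}\bigr\|_2\le e^{2\kappa}\kappa\varepsilon N^{-1}+O(N^{-2}).
\]
On this order interval $Q\mapsto Q^{1/2}hQ^{1/2}$ is Lipschitz for $\|\cdot\|_2$, and $pe^{th}$ solves $Q'=Q^{1/2}hQ^{1/2}$. The discrete Gronwall inequality gives $\|Q_N-pe^h\|_2\le C_\kappa\varepsilon+O(N^{-1})$. Now take $b=a_N+I-p$ and $c=b^{-1}$, and let first $N\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{theorem}\label{main}
Let $\M$ be a von Neumann algebra with separable predual and $\A$ a unital $\sigma$-weakly closed subalgebra with diagonal $\D$. Then $\A$ is a maximal subdiagonal algebra if and only if the following three conditions hold.
\begin{itemize}
\item[(i)] $\D$ is the range of a faithful normal conditional expectation on $\M$.
\item[(ii)] $\widetilde\A$ has the left partial factorization property.
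\item[(iii)] $\widetilde\A$ has the approximate right partial factorization property.
\end{itemize}
If $\D$ is semifinite, then {\rm(i)} follows from {\rm(ii)}.
\end{theorem}
\begin{proof}
The diagonal of $\widetilde\A$ is $\widetilde\D=\D\ot\mathcal B(\ell^2)$, which is properly infinite. Every normal expectation onto $\widetilde\D$ has the form $\Phi\otimes\mathrm{id}$. Every $\sigma$-weakly closed algebra containing $\widetilde\D$ has the form $\mathfrak B\ot\mathcal B(\ell^2)$. Hence $\A$ satisfies (i), or is maximal subdiagonal, exactly when $\widetilde\A$ is so. We may therefore replace $\A$ by $\widetilde\A$. The last assertion is then Theorem \ref{t1}(3).

Assume (i)--(iii). By Lemmas \ref{riesz} and \ref{conc} and Theorem \ref{t1}(1), the hypotheses of Lemma \ref{mult} hold. The resulting expectation is faithful by Lemma \ref{faith}. So $\A$ is subdiagonal, and it is maximal by Theorem \ref{t1}(2).

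Conversely, let $\A$ be maximal subdiagonal with respect to $\Phi$. Then (i) is trivial and (ii) is the theorem of Ji and Saito \cite{js}. For (iii) we use Haagerup's reduction in the form given by Xu \cite[Sections 2 and 3]{xu}. Let $\varphi=\varphi\circ\Phi$ be a faithful normal state. Its modular group leaves $\A$ invariant \cite{jos}. Let $\mathcal R$ be the crossed product of $\M$ by the modular action of the discrete group $G$ of dyadic rationals. Denote by $\lambda_t$ the canonical unitaries and by $\mathcal E:\mathcal R\to\M$ the canonical expectation. Let $\widehat\A$ be the $\sigma$-weakly closed span of the sets $\lambda_t\A$. There are increasing finite subalgebras $\mathcal R_n\subseteq\mathcal R$, with normal expectations $\mathcal E_n$ converging pointwise strongly to the identity, such that $\widehat\A\cap\mathcal R_n$ is a finite subdiagonal algebra of $\mathcal R_n$. By \cite{exe,arv}, these algebras have the factorization property.

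Let $P\in\M$ be positive and invertible, and write $\mathcal E_n(P)=a^*a$ with $a,a^{-1}\in\widehat\A$. The Fourier coefficients $\mathcal E(\lambda_t^*a)$ and $\mathcal E(a^{-1}\lambda_t)$ lie in $\A$. Take isometries $(s_t)_{t\in G}$ in $\D$ with orthogonal ranges, and put
\[
b_n=\sum_ts_t\,\mathcal E(\lambda_t^*a),\qquad c_n=\sum_t\mathcal E(a^{-1}\lambda_t)\,s_t^* .
\]
Then $b_n,c_n\in\A$. Parseval's identity gives $c_nb_n=I$, $b_n^*b_n=\mathcal E(\mathcal E_n(P))\to P$ and $c_nc_n^*=\mathcal E(\mathcal E_n(P)^{-1})\to P^{-1}$.
\end{proof}

\begin{corollary}\label{cfin}
Suppose that $\M$ is finite or, more generally, that $\D$ contains projections increasing to $I$ which are finite in $\M$. Then $\A$ is maximal subdiagonal if and only if $\widetilde\A$ has the left partial factorization property.
\end{corollary}
\begin{proof}
Here $\D$ is semifinite, and Lemma \ref{fin} applies to $\widetilde\A$.
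\end{proof}

\begin{corollary}\label{cinf}
Suppose that $\A$ has the factorization property and that $\D$ is properly infinite. Then $\A$ is maximal subdiagonal if and only if $\D$ is the range of a faithful normal expectation. This is always the case if $\D$ is semifinite.
\end{corollary}
\begin{proof}
Since $(\widetilde\M,\widetilde\A)\cong(\M,\A)$, conditions (ii) and (iii) hold.
\end{proof}

For the abelian case we use Maurey's theorem \cite{mau}: a continuous linear map $H$ from a space $C(K)$ into $L^0$ of a probability space is bounded into $L^2(\mu)$ for some equivalent probability measure $\mu$. By the little Grothendieck theorem, we then have $\sum\|Hu_j\|_{L^2(\mu)}^2\le C\|\sum|u_j|^2\|$ for some constant $C$.

\begin{corollary}\label{cab}
If $\M$ is abelian, then $\A$ is maximal subdiagonal if and only if it has the factorization property.
\end{corollary}
\begin{proof}
Necessity follows from \cite{js}. Suppose that $\A$ has the factorization property. Write $\M=L^\infty(X,\varphi)$ and $\D=L^\infty(Y)$ for a factor $Y$ of $X$, and let $E$ be the $\varphi$-preserving expectation. We check the hypotheses of Lemma \ref{mult} for $\widetilde\A$.

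Density and (R) pass from $\A$ to each $M_n(\A)$, and hence to $\widetilde\A$. The estimate (\ref{UD}) passes entrywise to $M_n(\A)$, with $2$ replaced by a constant depending only on $n$. So the proof of Lemma \ref{fin} gives (iii). It remains to prove (C).

Give $\Omega=X\times_YX$ the relatively independent measure, and put $\Delta f(x,x')=f(x)-f(x')$. For $u\in\M_{sa}$ choose $a$ invertible in $\A$ with $|a|=e^u$. It is unique up to a unitary of $\D$, so the phase $\chi(u)$ of $a(x)/a(x')$ is well defined on $\Omega$. By (\ref{TK}) and Lemma \ref{cont}, the homomorphism $\chi$ is continuous from the norm topology to convergence in measure. Stone's theorem gives $\chi(tu)=e^{itHu}$, where $H:\M_{sa}\to L^0(\Omega)$ is linear and continuous. Taking $a=e^{tf}$ shows that $H(\re f)=\Delta\im f$ for $f\in\A$.

Let $(y_j)$ be a column of a $\delta$-diagonal contraction in $\widetilde\M$. There are $a_j,b_j\in\A$ with $\sum|y_j-a_j|^2\le\delta^2$ and $\sum|y_j-\overline{b_j}|^2\le\delta^2$. Put $u_j=\re(a_j-b_j)$ and $u_j'=\re(ia_j+ib_j)$. Then
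\[
\sum(u_j^2+u_j'^2)\le4\delta^2,\qquad|\Delta(a_j+\overline{b_j})|^2=(Hu_j)^2+(Hu_j')^2 .
\]
By Maurey's theorem, $\sum|\Delta y_j|^2\to0$ in measure as $\delta\to0$, uniformly over all such columns. This function is at most $4$, and its integral over $\Omega$ is $2\sum\varphi(|y_j-Ey_j|^2)$. Hence (C) holds for $E\otimes\mathrm{id}$ and the tensor product of $\varphi$ with a faithful diagonal state.

Lemma \ref{mult} now gives a normal expectation $\Phi\otimes\mathrm{id}$ with $\Phi$ multiplicative on $\A$. Apply Lemma \ref{faith} and Theorem \ref{t1} to $\A$.
\end{proof}

\section{An algebra with the factorization property which is not subdiagonal}
We finally show that condition (i) of Theorem \ref{main} cannot be omitted. Let $\mathcal N$ be a type III factor, $\M=\mathcal N\rtimes_\sigma\mathbb R$ its continuous core, and $\theta$ the dual action. Define $\pi:\M\to L^\infty(\mathbb R)\ot\M$ by $\pi(x)(s)=\theta_s(x)$. Put $\mathfrak B=H^\infty(\mathbb R)\ot\M$ and
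\[
H^\infty(\theta)=\{x\in\M:\pi(x)\in\mathfrak B\}.
\]
We use the stability theorem of Connes and Takesaki \cite[Theorem III.5.1]{ct}: every strongly continuous unitary $\theta$-cocycle has the form $v^*\theta_t(v)$ for a unitary $v\in\M$.

\begin{theorem}\label{ex}
The algebra $H^\infty(\theta)$ has diagonal $\mathcal N$ and has the factorization property in $\M$, but it is not subdiagonal.
\end{theorem}
\begin{proof}
The diagonal of $\mathfrak B$ is $1\otimes\M$, so that of $H^\infty(\theta)$ is $\M^\theta=\mathcal N$. As $\M$ is semifinite, there is no normal expectation from $\M$ onto $\mathcal N$ \cite{tom}. Thus $H^\infty(\theta)$ is not subdiagonal.

Under the Cayley transform, $\mathfrak B$ is the analytic algebra of a periodic flow. So it has the factorization property by \cite[Corollary 3.11]{sol}. Let $S\in\M$ be invertible, and write $\pi(S^*S)=a^*a$ with $a,a^{-1}\in\mathfrak B$. The flow $(\gamma_ty)(s)=\theta_t(y(s-t))$ preserves $\mathfrak B$, and its fixed point algebra is $\pi(\M)$. Hence $w_t=a\gamma_t(a)^{-1}$ is a unitary which lies in $\mathfrak B$ together with its inverse. So $w_t\in1\otimes\M$, which we identify with $\M$.

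The map $t\mapsto w_t$ is strongly continuous. From $\gamma_t(a)=w_t^*a$ we get $w_{s+t}=w_s\theta_s(w_t)$. By stability, $w_t=v^*\theta_t(v)$ for a unitary $v\in\M$. Then $\gamma_t(va)=va$ for all $t$, so $va=\pi(x)$ for some $x\in\M$. We have $x,x^{-1}\in H^\infty(\theta)$ and $x^*x=S^*S$. The unitary $U=Sx^{-1}$ satisfies $U^*S=x$ and $S^{-1}U=x^{-1}$.
\end{proof}

Since $\mathcal N$ is properly infinite, this algebra satisfies (ii) and (iii). If $\mathcal N$ is of type III$_1$, then $\M$ is a factor of type II$_\infty$.

We do not know whether (iii) follows from (i) and (ii) in general. Nor do we know whether $\widetilde\A$ can be replaced by $\A$ in Corollary \ref{cfin} when $\M$ is an arbitrary finite von Neumann algebra.

\begin{thebibliography}{99}
\bibitem{alb} P. M. Alberti, A note on the transition probability over $C^*$-algebras, Lett. Math. Phys. 7 (1983), 25--32.
\bibitem{arv} W. B. Arveson, Analyticity in operator algebras, Amer. J. Math. 89 (1967), 578--642.
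\bibitem{bk} B. V. R. Bhat and M. Kumar, Lattices of logmodular algebras, Publ. Res. Inst. Math. Sci. 60 (2024), 507--537.
\bibitem{bl1} D. P. Blecher and L. E. Labuschagne, Characterizations of noncommutative $H^\infty$, Integral Equations Operator Theory 56 (2006), 301--321.
\bibitem{bl2} D. P. Blecher and L. E. Labuschagne, Noncommutative function theory and unique extensions, Studia Math. 178 (2007), 177--195.
\bibitem{ct} A. Connes and M. Takesaki, The flow of weights on factors of type III, T\^ohoku Math. J. 29 (1977), 473--575.
\bibitem{cs} M. Cotlar and C. Sadosky, On the Helson--Szeg\H o theorem and a related class of modified Toeplitz kernels, Proc. Sympos. Pure Math. 35, Part 1 (1979), 383--407.
\bibitem{exe} R. Exel, Maximal subdiagonal algebras, Amer. J. Math. 110 (1988), 775--782.
\bibitem{hs} H. Helson and G. Szeg\H o, A problem in prediction theory, Ann. Mat. Pura Appl. 51 (1960), 107--138.
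\bibitem{hr} K. Hoffman and H. Rossi, Extensions of positive weak*-continuous functionals, Duke Math. J. 34 (1967), 453--466.
\bibitem{jos} G. Ji, T. Ohwada and K.-S. Saito, Certain structure of subdiagonal algebras, J. Operator Theory 39 (1998), 309--317.
\bibitem{js} G. Ji and K.-S. Saito, Factorization in subdiagonal algebras, J. Funct. Anal. 159 (1998), 191--202.
\bibitem{jj} F. Jia and G. Ji, Partial factorization and reflexivity of operator algebras, arXiv:2609.27479.
\bibitem{lx} L. Labuschagne and Q. Xu, An extension of Haagerup's reduction theorem with applications to subdiagonal subalgebras of general von Neumann algebras, arXiv:2506.06674.
\bibitem{lar} D. R. Larson, Nest algebras and similarity transformations, Ann. of Math. 121 (1985), 409--427.
\bibitem{mar} A. Marrakchi, On the weak relative Dixmier property, Proc. Lond. Math. Soc. 122 (2021), 118--123.
\bibitem{mau} B. Maurey, Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$, Ast\'erisque 11 (1974).
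\bibitem{pit} D. R. Pitts, Factorization problems for nests: factorization methods and characterizations of the universal factorization property, J. Funct. Anal. 79 (1988), 57--90.
\bibitem{sol} B. Solel, Analytic operator algebras (factorization and an expectation), Trans. Amer. Math. Soc. 287 (1985), 799--817.
\bibitem{tak} M. Takesaki, Theory of Operator Algebras I, Springer, 1979.
\bibitem{tom} J. Tomiyama, On the projection of norm one in $W^*$-algebras III, T\^ohoku Math. J. 11 (1959), 125--129.
\bibitem{ued} Y. Ueda, On peak phenomena for non-commutative $H^\infty$, Math. Ann. 343 (2009), 421--429.
\bibitem{xu} Q. Xu, On the maximality of subdiagonal algebras, J. Operator Theory 54 (2005), 137--146.
\bibitem{yan} J.-A. Yan, Caract\'erisation d'une classe d'ensembles convexes de $L^1$ ou $H^1$, S\'eminaire de Probabilit\'es XIV, Lecture Notes in Math. 784, Springer, 1980, 220--222.
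\end{thebibliography}
\end{document}
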